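\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Exact results for the average emittance of disordered mesoscopic conductors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Simulations by Ren, Xu and Wang indicate that the average emittance of a
disordered conductor is always negative. We treat this problem
analytically, starting from an exact relation between the emittance and
the response of the dc conductance to a point scatterer. For the standard
isotropic model of a wire we obtain the average for every length and
number of channels. It is strictly negative in the ballistic, diffusive
and localized regimes, and for one channel it equals
$-e^2D\langle T^{3/2}\rangle/4$, with $D$ the density of states and $T$
the transmission. For finite tight-binding chains, armchair nanotubes, 2D
strips and square dots with uniformly distributed site energies, we prove
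that the average is negative for all sufficiently strong disorder. The
sign is not universal: an explicit double-peaked distribution makes the
same systems capacitive.
\end{abstract}
\maketitle

The low frequency admittance of a coherent conductor has the form
$G(0)-i\omega E_\mu$, where the emittance $E_\mu$ includes the screening
of the injected charge\cite{buttiker}. Its sign tells whether the response
is capacitive ($E_\mu>0$) or inductive ($E_\mu<0$). Early theory gave
$-e^2D/4$ for a ballistic wire with density of states (DOS) $D$, and
$+e^2D/6$ for a diffusive wire\cite{basic}. Random matrix theory with a
single internal potential gave a positive average for a chaotic
cavity\cite{brouwer}. Distributions of the emittance and of the partial
DOS have been studied in disordered
waveguides\cite{dejesus,ruiz}, as have the statistics of the
capacitance\cite{xu} and the correlations of the injectivities\cite{texier}.

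Ren, Xu and Wang\cite{ren} simulated a nanotube, a 2D strip and a quantum
dot, with screening resolved site by site. They found a negative average
at every disorder strength examined, and ascribed it to the necklace
states of Pendry\cite{pendry}. To our knowledge this observation has had
no derivation. In this paper we compute the average through the whole
crossover from ballistic to localized wires, Eq.~(\ref{wire}), and we
determine its sign at strong disorder in the simulated lattice models,
Eqs.~(\ref{box}) and (\ref{smooth}).

We consider a finite tight-binding sample with real hopping, site energies
$\epsilon_x$ and two leads. Its retarded Green's function is
$G=(K-\hat\epsilon)^{-1}$, where $K=E-H_0-\Sigma_1-\Sigma_2$ is symmetric.
Write $\Gamma_\alpha=i(\Sigma_\alpha-\Sigma_\alpha^\dagger)
=w_\alpha w_\alpha^\dagger$. The transmission matrix is
$t=-iw_2^\dagger Gw_1$, and $T={\rm Tr}\,t^\dagger t$. For local
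screening, in units of $e^2$ per spin\cite{buttiker},
\begin{equation}
E_\mu=\sum_xE_x,\qquad E_x=\frac{\nu_1\nu_2}{\nu}-\nu_{21}.
\label{def}
\end{equation}
Here $\nu_\alpha=(G\Gamma_\alpha G^\dagger)_{xx}/2\pi$ are the
injectivities, $\nu=\nu_1+\nu_2$ is the local DOS, and
$\nu_{21}=-{\rm Im\,Tr}(t^\dagger\partial t/\partial\epsilon_x)/2\pi$ is
the partial DOS. This is Eq.~(1) of Ref.~\cite{ren} divided by $2\pi$.
Below, $C$ and $c$ denote positive constants and P a principal value.

We first show that, sample by sample and in any geometry,
\begin{equation}
E_x=\frac1{4\pi^2}\,{\rm P}\!\int
\frac{T(\epsilon_x+\lambda)-T(\epsilon_x)}{\lambda^2}\,d\lambda .
\label{id}
\end{equation}
Fix all energies except $z=\epsilon_x$. Block inversion gives
$G=G^{(x)}+g\phi\phi^T$ with $g=1/(\zeta-z)$. Here $G^{(x)}$ refers to the
sample with $x$ deleted, $\phi_x=1$, and $\phi,\zeta$ do not depend on
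$z$. Put $y_\alpha=\phi^\dagger\Gamma_\alpha\phi/2$. Then
$Y={\rm Im}\,\zeta=y_1+y_2$, $\nu_\alpha=y_\alpha|g|^2/\pi$, and
$t=t_\infty+g\,ab^T$ with $|a|^2=2y_2$ and $|b|^2=2y_1$. If $Y=0$ the site
is decoupled and contributes nothing. Otherwise let
$\beta={\rm Tr}(t_\infty^\dagger ab^T)$. Since $|g|^2={\rm Re}(ig)/Y$, we
have $T={\rm Re}\,F$ with
\begin{equation}
F(z)={\rm Tr}\,t_\infty^\dagger t_\infty+(2\beta+4iy_1y_2/Y)\,g .
\end{equation}
Using $\partial_zg=g^2$ and ${\rm Re}\,g^2=|g|^2-2Y^2|g|^4$ in
Eq.~(\ref{def}), we find
\begin{equation}
E_x=\frac{{\rm Im}(\beta g^2)}{2\pi}
+\frac{y_1y_2}{\pi Y}{\rm Re}\,g^2=\frac{{\rm Im}\,F'(z)}{4\pi}.
\label{F}
\end{equation}
The function $F$ is bounded and analytic in the lower half plane, so
${\rm Re}\,F(z-i\delta)$ is the average of $T(z+\lambda)$ over a Cauchy
variable $\lambda$ of width $\delta$. Its $\delta$ derivative at zero is
${\rm Im}\,F'$, which proves Eq.~(\ref{id}).

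This derivative commutes with the disorder average whenever
$\langle\nu\rangle$ is finite. Indeed $\|t\|\le1$ gives
$|{\rm Tr}\,t^\dagger\partial_zt|\le\pi\nu$, and hence
$|F'(z-i\delta)|\le|F'(z)|\le C\nu$. Any bounded density of $\epsilon_x$
qualifies, because $\int\nu\,d\epsilon_x\le1$. For example, Cauchy widths
add, so Cauchy disorder of width $V$ gives exactly
$\langle E_\mu\rangle=(4\pi)^{-1}d\langle T\rangle/dV$.

Equation (\ref{id}) joins three known facts. B\"uttiker observed that $E_x$
also governs the effect of a weak voltage probe\cite{probe}. A single
one-channel probe is equivalent to a random phase\cite{pilgram}, and a
random phase produces a Cauchy potential\cite{roy}. Its use here is that
the ratio in Eq.~(\ref{def}), which obstructs direct averaging\cite{ren},
has disappeared.

Now we study a wire made of $N$ identical chains of length $L$ with unit
hopping. The velocity is $v=\sqrt{4-E^2}$ and the clean DOS is
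$D=NL/\pi v$. We adopt the weak disorder model of Dorokhov, Mello, Pereyra
and Kumar (DMPK)\cite{dmpk,beenakker}. Scattering within a single column
is negligible, and the transfer matrices $M_1,M_2$ of the parts on its two
sides are independent and isotropic. Isotropy means that the distribution
is invariant under left and right multiplication by ${\rm diag}(U,U^*)$,
with $U$ unitary. The bound $\nu\le C\|M_1\|^2$ makes
$\langle\nu\rangle$ finite. Our result is
\begin{equation}
\langle E_\mu\rangle=-\frac D4
\left\langle\frac{\tau^2}{\sqrt{1-q}}\right\rangle<0 ,
\label{wire}
\end{equation}
for all $N$ and $L$. Here $\tau=(tt^\dagger)_{11}$ and $q=|r_{11}|^2$,
where $r$ is the reflection matrix of the whole wire seen from lead 2.

To derive it, note that shifting $\epsilon_x$ by $\lambda$ changes the
transfer matrix from $M_2M_1$ to $M_2m_\lambda M_1$, where $m_\lambda$
describes a point scatterer in one chain. Inserting random rotations on
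both sides, we may take $m_\lambda$ isotropic too. By the polar
decomposition, an isotropic transfer matrix has the same distribution as
its adjoint. Products of independent isotropic matrices are isotropic.
Thus, in distribution,
\[
M_2m_\lambda=(M_2m_\lambda)^\dagger
=m_\lambda^\dagger M_2^\dagger=m_\lambda M_2 .
\]
This is Gelfand's commutativity argument; see Ref.~\cite{melsen} for a
related position independence in wires. It lets us move the scatterer to
the exit, so $\langle E_x\rangle$ is the same at every site.

Put the scatterer there, in chain 1, with unit vector $e_1$. Its reflection
amplitude $\rho$ obeys $|\rho|^2=\lambda^2/(v^2+\lambda^2)$. The matrix of
amplitudes incident on it is
\[
B=\left(1+\frac{\rho\,re_1e_1^T}{1-\rho r_{11}}\right)t ,
\]
and the net current is
$T_\lambda={\rm Tr}BB^\dagger-|\rho|^2(BB^\dagger)_{11}$. Since $r=r^T$, we
have $|re_1|^2=1-\tau$, and therefore
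\[
T_\lambda-T=2\,{\rm Re}\frac{\rho\,(tt^\dagger r)_{11}}{1-\rho r_{11}}
-\frac{|\rho|^2\tau^2}{|1-\rho r_{11}|^2}.
\]
Isotropy allows an average over $r\to e^{i\vartheta}r$ at fixed
$tt^\dagger$. This removes the first term and leaves
\begin{equation}
\langle T_\lambda-T\rangle=-\left\langle
\frac{\lambda^2\tau^2}{v^2+(1-q)\lambda^2}\right\rangle .
\end{equation}
Inserting this in Eq.~(\ref{id}) and summing over the $NL$ sites gives
Eq.~(\ref{wire}).

For one channel $\tau=1-q=T$. Let $s=L/\ell$, with $\ell$ the mean free
path. The variable $y=1/T-1$ starts at zero and diffuses in $s$ with
generator $\partial_y\,y(1+y)\partial_y$\cite{beenakker}. Its
eigenfunctions are $P_{-1/2+ik}(1+2y)$, with eigenvalues $-k^2-1/4$. The
Mehler-Fock expansion
\[
(1+y)^{-3/2}=8\int_0^\infty\frac{k^2P_{-1/2+ik}(1+2y)}{\cosh\pi k}\,dk
\]
then yields
\begin{equation}
\langle E_\mu\rangle=-\frac D4\langle T^{3/2}\rangle
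=-2D\!\int_0^\infty\!\frac{k^2e^{-(k^2+1/4)s}}{\cosh\pi k}\,dk .
\label{chain}
\end{equation}
The average starts at $-D/4$ and behaves as
$-(\sqrt\pi/2)Ds^{-3/2}e^{-s/4}$ for large $s$. At fixed length it rises
monotonically with disorder, a property that Ref.~\cite{ren} used without
proof.

Equation (\ref{chain}) needs no isotropy assumption for the Anderson chain
with energies uniform in $[-W/2,W/2]$. For $0<|E|<2$ it gives the limit of
$\langle E_\mu\rangle/D$ as $W\to0$ at fixed $s=LW^2/12v^2$. In this limit
the transfer matrix, with free propagation removed, converges to a
diffusion invariant under conjugation by
${\rm diag}(e^{i\vartheta},e^{-i\vartheta})$ (Theorem 2 of
Ref.~\cite{kvv}). That suffices, since phases at the outer ends affect
neither $T$ nor $E_x$. The averages converge because $E_x$ is continuous
in $M_1,M_2,\epsilon_x$ and is bounded by $C\|M_1\|^2$. The moments of
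$\|M_1\|$ stay bounded, as its increments are independent, centered and of
order $L^{-1/2}$.

For $N\ge3$, Eq.~(\ref{wire}) ties the emittance to the length dependence
of the conductance. At every $s$,
\begin{equation}
\langle E_\mu\rangle=\kappa\,\frac{D}{4N}\frac{d\langle T\rangle}{ds},
\qquad 1\le\kappa\le\frac{N^2-1}{N(N-2)} .
\label{kappa}
\end{equation}
To see this, let $T_n$ be the transmission eigenvalues and
$S=\sum T_n^2$. Then $\tau=\sum T_n|u_n|^2$ and
$q=|\sum\sqrt{1-T_n}\,u_n^2|^2$, with $u$ uniform on the complex unit
sphere. The DMPK equation gives
$d\langle T\rangle/ds=-\langle T^2+S\rangle/(N+1)$\cite{mello}, which
equals $-N\langle\tau^2\rangle$. Hence
$\kappa=\langle\tau^2(1-q)^{-1/2}\rangle/\langle\tau^2\rangle\ge1$.

For the upper bound, average each power of $q$ over the phases of the
$u_n$. The result is a polynomial in the $1-T_n$ with nonnegative
coefficients, so replacing $q$ by $q_0=|u^Tu|^2$ can only increase
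$\kappa$. Averaging $\tau^2$ over real rotations of $u$, which preserve
$q_0$, gives
\[
\frac{T^2}{N^2}+\frac{NS-T^2}{N(N-1)(N+2)}\Big(1-\frac2N+q_0\Big).
\]
This is a nonnegative combination of $1$ and $q_0$. The density of $q_0$
is proportional to $(1-q_0)^{(N-3)/2}$\cite{pereyra}. With the weights $1$
and $q_0$, the means of $(1-q_0)^{-1/2}$ are $(N-1)/(N-2)$ and
$(N^2-1)/N(N-2)$. The second is larger, which proves Eq.~(\ref{kappa}).

As $N\to\infty$ at fixed $s$, $T/N$ tends to the Ohmic value $1/(1+s)$
without fluctuations\cite{beenakker}. A metallic wire therefore has
\begin{equation}
\langle E_\mu\rangle/D\to-\frac1{4(1+L/\ell)^2}.
\label{ohm}
\end{equation}
This has the form of the kinetic term known for point
contacts\cite{christen}.

Next we turn to the 2D system and the quantum dot at strong disorder,
where isotropy is not assumed. Take any fixed array of $n$ sites in rows
of length $L\ge2$. Neighboring columns are joined by unit hopping along
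the rows only. Hopping within a column is arbitrary, and the leads act on
the first and last columns. Call row $a$ open if
$\gamma_\alpha=(\Gamma_\alpha)_{aa}/2>0$ for both leads, and assume that
some row is open. This class contains chains, strips, and square dots with
facing leads. It also contains armchair nanotubes, whose rows are the
zigzag chains along the axis.

Let $\epsilon_x=W\xi_x$, with independent $\xi_x$ of density $p$. For $p$
uniform on $[-1/2,1/2]$, as in Ref.~\cite{ren}, we prove
\begin{equation}
\limsup_{W\to\infty}\frac{W\langle E_\mu\rangle}{\langle T\rangle}
\le-\frac L{\pi^2}.
\label{box}
\end{equation}
In particular $\langle E_\mu\rangle<0$ for all large $W$. For a Schwartz
density with $p(0)>0$ we prove
\begin{equation}
\lim_{W\to\infty}\frac{W\langle E_\mu\rangle}{\langle T\rangle}
=\frac{L}{4\pi^2p(0)}\,{\rm P}\!\int\frac{p(\xi)-p(0)}{\xi^2}\,d\xi .
\label{smooth}
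\end{equation}

We use one result from real geometry\cite{cluckers}. An absolutely
convergent integral of a semialgebraic function depending on a parameter
$R$ is a finite sum of products of globally subanalytic functions of $R$
and their logarithms. Such functions have Puiseux expansions at infinity.
The integral is therefore either zero for large $R$, or asymptotic to a
nonzero multiple of $R^b(\ln R)^m$. We call this the power-log property.

Both results follow from a limit formula for the transmission. There are
functions $I_a(V)\sim c_a(\ln V)^{m_a}$, with $c_a>0$, such that as
$V\to\infty$
\begin{equation}
V^L\!\!\int\! T(V\xi)f(\xi)\,d\xi
=\!\sum_{a\ \rm open}\! I_a(V)\Big[\!\int\! f|_a+o(1)\Big].
\label{lemma}
\end{equation}
Here $f$ is any continuous function with
$|f|\le C\prod_x(1+\xi_x^2)^{-1}$. In $\int f|_a$ the variables of row $a$
are set to zero and the others are integrated. The proof has three steps.

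The first step discards irrelevant samples. By the bound on $f$, we may
treat the energies as Cauchy variables of width $V$. For a self-avoiding
path $x_1,\dots,x_l$, let $g_j$ be the diagonal Green's function at $x_j$
with $x_{j+1},\dots,x_l$ deleted, and put $\Pi=g_1\cdots g_l$. The
self-avoiding path expansion of $G$\cite{anderson} and the boundedness of
$T$ give
\[
T\le C\sum_{\rm paths}\min(1,|\Pi|^2).
\]
The paths join the supports of $\Gamma_1$ and $\Gamma_2$. Each is an open
row or has $l>L$.

We estimate these terms by fractional moments\cite{aizenman}. We have
$g_j=1/(\zeta_j-\epsilon_{x_j})$, with $\zeta_j$ independent of
$\epsilon_{x_j},\dots,\epsilon_{x_l}$. For $0<\theta<1$ and a density
$\varrho$ of mass at most one,
$\int\varrho(\epsilon)|\zeta-\epsilon|^{-\theta}d\epsilon
\le C_\theta\|\varrho\|_\infty^\theta$. Integrating from $j=l$ downwards
gives $\langle|\Pi|^\theta\rangle\le CV^{-l\theta}$, uniformly in the
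energies off the path.

Fix a small $\eta>0$, and label the sites of an open row $a$ by
$j=1,\dots,L$. Let ${\cal R}_a$ be the set of samples in which
\begin{itemize}
\item[(i)] $|\epsilon_x|\ge V^{1-\eta}$ at all sites off the row;
\item[(ii)] $|\epsilon_j|\le V^{1+\eta}$ and $|g_j|\ge V^{-1-\eta}$ on the
row;
\item[(iii)] $|\Pi|\ge V^{-\eta}$ for the row.
\end{itemize}
Any violation improves the bound for this row by at least
$V^{-\eta\theta}$. Condition (i) fails with probability $O(V^{-\eta})$. The
density restricted to $|\epsilon_j|>V^{1+\eta}$ is at most $V^{-1-2\eta}$.
A small $g_j$ supplies the factor directly. If (iii) fails, then
$|\Pi|^2\le V^{-\eta}|\Pi|^\theta$. Samples outside all the ${\cal R}_a$
thus contribute $O(V^{-(L+\eta)\theta})$ to $\langle T\rangle$, which is
$o(V^{-L})$ for $\theta$ close to one. The sets ${\cal R}_a$ are disjoint
for large $V$, since (iii) fails when all the energies are large.

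The second step evaluates $T$ on ${\cal R}_a$. Write $A\lesssim B$ for
$|A|\le CV^{C\eta}|B|$, with $C$ independent of $\eta$ and $V$. By (i), the
sites off the row can be eliminated with a convergent Neumann series. A
detour from column $i$ to column $k$ visits at least $|i-k|+1$ of them. The
matrix of the row therefore acquires corrections
\begin{equation}
\Delta_{ik}\lesssim V^{-|i-k|-1}.
\label{Delta}
\end{equation}
Now eliminate the sites $1,2,\dots$ of the row in turn. The pivots are the
$1/g_j$. If Eq.~(\ref{Delta}) holds before site $j<L$ is eliminated, then
$1/g_{j+1}=-\epsilon_{j+1}-g_j[1+o(1)]+O(1)$, so (ii) implies
$|g_j|\le3V^{1+\eta}$. Given $g_j\lesssim V$, the elimination adds $-g_j$
to the next diagonal element, and all its other terms obey
Eq.~(\ref{Delta}) again. By induction, with $g_0=0$,
\begin{equation}
1/g_j=-\epsilon_j-g_{j-1}+O(1).
\label{pivot}
\end{equation}

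Let $\phi^{(j)}$ be the vector $\phi$ defined above for site $j$, in the
sample with the later sites of the row deleted. Back substitution, using
Eq.~(\ref{Delta}) and $1/g_i\lesssim V$, gives
$\phi^{(j)}_i=g_i\phi^{(j)}_{i+1}[1+o(1)]$ for $i<j$. So
$|\phi^{(j)}_1|=P_j[1+o(1)]$, where $P_j=\prod_{i<j}|g_i|$. The components
off the row in column $k$ are
$\lesssim\sum_iV^{-|k-i|-1}|\phi_i^{(j)}|$. This is $\lesssim P_j/V$ in the
first column and $\lesssim V^{j-L-1}$ in the last. From
${\rm Im}\,g_j^{-1}=\phi^{(j)\dagger}(\Gamma_1+\Gamma_2)\phi^{(j)}/2$ we get
\begin{equation}
{\rm Im}\,g_j^{-1}=(\gamma_1P_j^2+\gamma_2\delta_{jL})[1+o(1)],
\label{im}
\end{equation}
up to a term $\lesssim V^{2(j-L-1)}$. For $j=L$ this shows $|g_L|\le C$.
Then (iii) gives $V^{j-L}\lesssim P_j$, so the extra term is negligible
for every $j$.

The full $G$ is the Green's function of the sites off the row plus
$\sum_jg_j\phi^{(j)}\phi^{(j)T}$. Between the end columns, the first part
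is $\lesssim V^{-L}$. Each term with $j<L$ is
$\lesssim P_{j+1}V^{j-L-1}\lesssim\Pi/V$. Only $j=L$ survives, and
uniformly on ${\cal R}_a$
\begin{equation}
T=4\gamma_1\gamma_2|\Pi|^2[1+o(1)].
\label{Trow}
\end{equation}

The third step integrates over the row, with the other energies fixed
subject to (i). The change from $\epsilon_j$ to $X_j={\rm Re}\,g_j^{-1}$ is
triangular, with unit Jacobian. Define functions of $X$ alone by
\[
1/\tilde g_j=X_j+i\gamma_1\prod_{k<j}|\tilde g_k|^2+i\gamma_2\delta_{jL},
\]
and put $\tilde\Pi=\tilde g_1\cdots\tilde g_L$. Let $\Omega(R)$ be the set
where $R^{-1}\le|\tilde g_j|\le R$ for all $j$, and define
\[
I_a(R)=\int_{\Omega(R)}4\gamma_1\gamma_2|\tilde\Pi|^2\,dX .
\]
The integrand is at most one, so it is at most $C\prod|X_j|^{-\theta}$.
Hence $I_a\le C_\theta R^{L(1-\theta)}$ for every $\theta<1$. Since $I_a$
is increasing, the power-log property gives $I_a\sim c_a(\ln R)^{m_a}$.
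The same estimate shows that for $R\le V^2$ the region
$|\tilde\Pi|<2V^{-\eta}$ contributes $o(1)$.

On ${\cal R}_a$, Eq.~(\ref{im}) gives $|g_j|=|\tilde g_j|[1+o(1)]$ by
induction, so $X\in\Omega(4V^{1+\eta})$. Conversely, suppose that
$X\in\Omega(V^{1-\eta})$ and $|\tilde\Pi|\ge2V^{-\eta}$. At index $j$,
Eqs.~(\ref{pivot}) and (\ref{im}) require only $V^{j-L}\lesssim P_j$ and
$V^{-1}\lesssim g_i\lesssim V$ for $i<j$. The $\tilde g_i$ obey these
bounds, so the same induction applies. It shows that
$|\epsilon_j|\le3V^{1-\eta}$ and that the sample lies in ${\cal R}_a$.

On this inner set the row variables $\xi_j=\epsilon_j/V$ tend to zero
uniformly. By Eq.~(\ref{Trow}) its weight is $I_a(V^{1-\eta})[1+o(1)]$,
whatever the other energies are. Both $I_a(V^{1-\eta})$ and
$I_a(4V^{1+\eta})$ equal $I_a(V)[1+O(\eta)+o(1)]$, so the rest of
${\cal R}_a$ has relative weight $O(\eta)+o(1)$. We integrate over the
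other energies by dominated convergence, and let $V\to\infty$ and then
$\eta\to0$. This proves Eq.~(\ref{lemma}).

Equation (\ref{smooth}) now follows. Let $I=\sum_aI_a$. The choice
$f=\prod p(\xi_x)$ gives $\langle T\rangle\sim p(0)^LW^{-L}I(W)$. By
approximation from above and below this also holds for uniform $p$.
According to Eq.~(\ref{id}), $4\pi^2W\langle E_x\rangle$ is obtained by
replacing the factor $p(\xi_x)$ with
\[
h(\xi_x)={\rm P}\!\int\frac{p(\xi_x+\lambda)-p(\xi_x)}{\lambda^2}\,d\lambda .
\]
For a Schwartz density, $h$ is continuous and $O(\xi_x^{-2})$, and
$\int h=0$. In each term of Eq.~(\ref{lemma}) the sites off the row
contribute zero. Each of the $L$ sites on the row contributes
$h(0)p(0)^{L-1}$, as required.

For the uniform density $h$ is singular, and we need one more argument.
Integrate Eq.~(\ref{F}) over $\epsilon_x$, and express ${\rm Im}\,F$ as the
Hilbert transform of $T$. This gives
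\[
\frac1W\int_{-W/2}^{W/2}E_x\,d\epsilon_x
=\frac1{4\pi^2}{\rm P}\!\int\frac{T\,d\epsilon_x}{\epsilon_x^2-W^2/4}.
\]
Set $W=wV$ and average over $w$ with a smooth weight $\chi\ge0$ of compact
support in $(0,\infty)$. The antisymmetry of the Hilbert transform lets us
exchange the integrals:
\begin{align*}
\int\chi\,\langle E_x\rangle_{wV}\,dw
&=\frac1{4\pi^2V}\int T(V\xi)\,k_x(\xi)\,d\xi,\\
k_x(\xi)&={\rm P}\!\int_\sigma^\infty
\frac{\chi(w)\,w^{1-n}}{\xi_x^2-w^2/4}\,dw,
\end{align*}
where $\sigma=2\max_{x'\ne x}|\xi_{x'}|$. The kernel vanishes for large
$\sigma$, is $O(\xi_x^{-2})$ for large $\xi_x$, and has zero integral over
$\xi_x$.

Integration by parts shows that $k_x$ is continuous apart from the term
$\psi\ln\big|\sigma-2|\xi_x|\big|$, with
$\psi=4\chi(\sigma)\sigma^{1-n}/(\sigma+2|\xi_x|)\ge0$. This singularity
is negative, so $k_x$ is upper semicontinuous. It is therefore a
decreasing limit of admissible functions $f$, and Eq.~(\ref{lemma}) holds
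for it as an upper bound. The integral $\int k_x|_a$ is zero for $x$ off
the row and $-4\int\chi w^{-L-1}dw$ for $x$ on it. Thus
\[
\int\!\chi\,\langle E_\mu\rangle_{wV}\,dw\le
-\frac{L+o(1)}{\pi^2}\int\!\chi\,\frac{\langle T\rangle_{wV}}{wV}\,dw .
\]
Finally, $E_\mu$ is a rational function of the energies and is integrable
on every cube. By the power-log property,
$W\langle E_\mu\rangle/\langle T\rangle$ has a limit in $[-\infty,\infty]$.
The last inequality forces this limit to be at most $-L/\pi^2$, which
proves Eq.~(\ref{box}).

These results clarify the conflict between simulation and earlier theory.
The cavity calculation\cite{brouwer} uses one potential for the whole
sample, and Eq.~(\ref{id}) does not apply to that model. With local
screening, the random matrix theory of wires itself gives a negative
average. The value $D/6$ is what the first term of Eq.~(\ref{def}) gives
for linear injectivity profiles. Equation (\ref{ohm}) shows that the
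partial DOS cancels it, and that Ohm's law fixes the inductive remainder.

At strong disorder, Eq.~(\ref{lemma}) supports the view of Ref.~\cite{ren}
that rare samples carry the average. They are those in which a whole row
has energies much smaller than $W$. Their existence does not fix the sign,
however. Equation (\ref{F}) implies $\int E_x\,d\epsilon_x=0$, so the
inductive core of a resonance is exactly balanced by its capacitive wings.
The sign comes from the shape of $p$. For
$p\propto(1+A\xi^2)e^{-\xi^2}$ with $A\ge0$, the limit in
Eq.~(\ref{smooth}) is $(A-2)L/4\pi^{3/2}$. It is negative for Gaussian
disorder and positive for $A>2$.

In conclusion, we have obtained the average emittance of isotropic wires
for all lengths and channel numbers, and shown that it is inductive. We
have proved the same sign at strong uniform disorder in chains, nanotubes,
strips and dots, and exhibited disorder for which it reverses. All results
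refer to the local screening formula (\ref{def}). For $N>1$ isotropy is a
model assumption, and the disorder needed in Eq.~(\ref{box}) may depend on
the sample size. The sign in a given lattice at intermediate $W$ is not
settled here.

\end{document}
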